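\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Homeo}{\mathcal H}
\newcommand{\taf}{\tilde\alpha}
\newcommand{\tbt}{\tilde\beta}
\newcommand{\haf}{\widehat\alpha}
\newcommand{\hbt}{\widehat\beta}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hH}{\widehat H}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

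\begin{document}

\title[Approximate $K$-Conjugacy: A Short Proof]{Approximate $K$-Conjugacy of Rigid Cantor--Circle Extensions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Liu and Wei characterized approximate $K$-conjugacy of classically rigid minimal homeomorphisms of the product of a Cantor space and the circle by a condition on $K$-theory. We give a short proof of their theorem in full generality: the fiber maps are arbitrary circle homeomorphisms and may reverse orientation. Each approximate conjugacy is built on a single system of return towers, from Euler paths in a finite graph. The fiber maps are controlled by one elementary fact: an open semigroup of orientation-preserving circle homeomorphisms with dense orbits contains the identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The crossed product of a minimal homeomorphism remembers part of the dynamics. For Cantor minimal systems, Giordano, Putnam and Skau showed that it remembers exactly the strong orbit equivalence class \cite{GPS}. Lin and Matui described the same relation by sequences of approximate conjugacies that behave consistently on $K$-theory, and called it approximate $K$-conjugacy \cite{LMAC}.

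Matui began the study of approximate conjugacy on the product of a Cantor space and the circle \cite{MatuiFull}. Lin and Matui then gave $K$-theoretic criteria for approximate $K$-conjugacy when the fiber maps are rotations \cite{LM1} or isometries \cite{LM2}. Recently Lin, Liu and Wei \cite{LLW} removed all restrictions on the fiber maps for classically rigid systems. Their result is Theorem~\ref{thm:main} below. The purpose of this paper is to give a simpler proof of it.

The difficult part is to construct approximate conjugacies with a prescribed action on $K$-theory. The proof in \cite[Sections~4--6]{LLW}, which is the only one we know of, has two stages. The first normalizes the base maps and the orientations, using orbit-breaking signed coinvariants, repeated local corrections in the topological full group, and a matching of colored levels between two systems of towers. The second corrects the fiber maps on further towers. It uses an endpoint interpolation theorem and a growth estimate for perturbed cocycles, proved with translation numbers of semicontinuous maps.

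We replace both stages by one construction, which needs none of these tools. The target system defines a finite directed graph, and each edge carries an open set of admissible fiber maps. Composing along closed paths gives an open semigroup, and a short argument shows that one closed path already realizes every orientation-preserving homeomorphism of the circle. Each tall tower of the other system can be rearranged into an Euler path that begins with this closed path. The return map of the tower then imposes no condition beyond its degree.

Several ideas come from earlier work. The orientation cover, the description of $K_1$ by antisymmetric functions on it, and the class of order two behind Lemma~\ref{lem:parity} appear in \cite[Section~4]{MatuiFull} and \cite[Section~2]{LM1}. Matching a finite partition by a full-group element goes back to \cite[Lemma~4.7]{LMAC}, and in \cite[Section~5.4]{LLW} blocks of levels are ordered along a path in a graph with two vertices. Conjugating fiber maps are defined by climbing towers in both \cite{MatuiFull} and \cite{LLW}. The graph of a clopen partition is a standard tool for approximating Cantor systems; see \cite{Shimomura}. Measuring arcs by a stationary measure is a standard device in random circle dynamics \cite{DKN,GS}, and Proposition~\ref{prop:semigroup} is an analogue of results of San Martin and Tonelli on transitive semigroups in semisimple Lie groups \cite{SMT}. Our final, $C^*$-algebraic step is a condensed form of \cite[Section~7]{LLW} and rests on the same four published theorems. No result of \cite{LLW} is used.

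Section~\ref{sec:main} states the theorem and Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:orientation} transfers the $K$-theoretic hypothesis to the orientation cover. The closed path is found in Section~\ref{sec:loop}, and the approximate conjugacies are built in Section~\ref{sec:towers}. Sections~\ref{sec:rigid} and~\ref{sec:proof} pass to the crossed products and finish the proof.

\section{The Main Result}\label{sec:main}

\subsection{Cantor--circle extensions and rigidity}

Let $\Omega_1,\Omega_2$ be Cantor spaces and let $\T=\R/\Z$. Give $X=\Omega_1\times\T$ and $Y=\Omega_2\times\T$ the maximum metrics. For maps, $d$ denotes the uniform distance. If homeomorphisms $S_n$ of a compact metric space converge uniformly to a homeomorphism $S$, then $S_n^{-1}\to S^{-1}$ uniformly, because $d(SS_n^{-1},\id)=d(S,S_n)$. We write $\Homeo(\T)$ for the topological group of circle homeomorphisms and $\Homeo_+(\T)$ for the subgroup of those of degree one.

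Homeomorphisms permute connected components. Thus any two homeomorphisms $\taf$ of $X$ and $\tbt$ of $Y$ can be written as
\[
\taf(\omega,t)=(\alpha\omega,\varphi_\omega(t)),\qquad
\tbt(\eta,t)=(\beta\eta,\psi_\eta(t)),
\]
with $\varphi$ and $\psi$ continuous maps into $\Homeo(\T)$. We always assume that $\taf$ and $\tbt$ are minimal, so $\alpha$ and $\beta$ are minimal too. Let
\[
j_{\taf}:C(X)\to A=C(X)\rtimes_{\taf}\Z,\qquad
j_{\tbt}:C(Y)\to B=C(Y)\rtimes_{\tbt}\Z
\]
be the canonical inclusions.

\begin{df}[{\cite[Definition~3.1]{LM1}}]
We call $\taf$ \emph{classically rigid} if every $\alpha$-invariant probability measure is the projection of exactly one $\taf$-invariant probability measure.
\end{df}

\subsection{Approximate \texorpdfstring{$K$}{K}-conjugacy}

We use the definition of \cite{LLW}.

\begin{df}\label{def:aKc}
The systems $\taf$ and $\tbt$ are \emph{approximately $K$-conjugate} if there are homeomorphisms $\gamma_n:Y\to X$ and $\sigma_n:X\to Y$, isomorphisms $\Phi_n:A\to B$ and $\Psi_n:B\to A$, and an invertible $\kappa\in KL(A,B)$ such that:
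\begin{enumerate}
\item[(a)] $\gamma_n\tbt\gamma_n^{-1}\to\taf$ and $\sigma_n\taf\sigma_n^{-1}\to\tbt$ uniformly;
\item[(b)] $[\Phi_n]=\kappa$ and $[\Psi_n]=\kappa^{-1}$ for all $n$;
\item[(c)] for all $f\in C(X)$ and $g\in C(Y)$,
\[
\|\Phi_n(j_{\taf}(f))-j_{\tbt}(f\circ\gamma_n)\|\to0,\qquad
\|\Psi_n(j_{\tbt}(g))-j_{\taf}(g\circ\sigma_n)\|\to0.
\]
\end{enumerate}
\end{df}

\subsection{The classification theorem}

\begin{thm}[Lin--Liu--Wei \cite{LLW}]\label{thm:main}
Let $\taf$ and $\tbt$ be minimal and classically rigid. The following are equivalent.
\begin{enumerate}
\item $\taf$ and $\tbt$ are approximately $K$-conjugate.
\item There are an isomorphism
\[
k=(k_0,k_1):(K_0(A),K_0(A)_+,[1_A],K_1(A))\to(K_0(B),K_0(B)_+,[1_B],K_1(B))
\]
and unital $*$-isomorphisms $\chi_n:C(X)\to C(Y)$ and $\chi'_n:C(Y)\to C(X)$ that satisfy the \emph{finite coefficient $K$-condition}: for any finitely generated subgroups $I_i\subset K_i(C(X))$ and $J_i\subset K_i(C(Y))$, the equalities
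\[
k_i\circ(j_{\taf})_{*i}|_{I_i}=(j_{\tbt}\circ\chi_n)_{*i}|_{I_i},\qquad
k_i^{-1}\circ(j_{\tbt})_{*i}|_{J_i}=(j_{\taf}\circ\chi'_n)_{*i}|_{J_i}
\]
hold for $i=0,1$ and all large $n$.
\end{enumerate}
When these conditions hold, one can take
\[
\Phi_n=\Ad(u_n)\circ\Phi,\qquad \Psi_n=\Ad(u'_n)\circ\Phi^{-1}
\]
for one isomorphism $\Phi:A\to B$ and unitaries $u_n\in B$ and $u'_n\in A$.
\end{thm}

\subsection{Sketch of the proof}

For large $n$, the homeomorphism dual to $\chi_n$ labels the levels of each $\beta$-tower by edges of a graph built from $\taf$. Condition (2) implies that, after a correction of bounded size, the labels in a tower satisfy the degree condition for an Euler path. We permute the levels along such a path and factor the return map of the tower into admissible fiber maps. This gives the approximate conjugacy, and the $K$-theory classes change only by coboundaries. Rigidity is used at the end, to obtain $\Phi$ and the unitaries.

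\section{Preliminaries}\label{sec:prelim}

\subsection{Return towers}

Under a minimal homeomorphism of a compact metric space, all forward orbits visit any given nonempty open set with uniformly bounded gaps. In particular, a nonempty clopen set $V\subset\Omega_2$ splits into finitely many clopen pieces on which the first return time to $V$ is constant. For such a piece $V'$, with return time $r$, the sets $V',\beta V',\dots,\beta^{r-1}V'$ are the \emph{levels} of a \emph{tower} of height $r$. The levels of all towers partition $\Omega_2$. Since $\beta$ has no periodic points, the least height tends to infinity as $V$ shrinks to a point.

\subsection{Euler paths}\label{subsec:euler}

Let $\Gamma$ be a finite, strongly connected directed graph. A \emph{chain} is an integer combination of edges. Its boundary is defined linearly by $\partial E=U'-U$ for an edge $E$ from $U$ to $U'$. We identify a directed path with the sum of its edges when convenient. Two standard facts will be used.
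\begin{enumerate}
\item[(G1)] An integer combination of vertices whose coefficients sum to zero is the boundary of a chain.
\item[(G2)] (Euler) Let $N$ be a chain in which every edge of $\Gamma$ has a positive coefficient. If $\partial N=U'-U$, where possibly $U=U'$, then $N$ is the sum of the edges of a directed path from $U$ to $U'$.
\end{enumerate}

\section{Orientation and \texorpdfstring{$K$}{K}-theory}\label{sec:orientation}

\subsection{The orientation cover}

Put $\hO_i=\Omega_i\times\{-1,1\}$, and on these spaces define
\[
\pi(\omega,e)=\omega,\qquad \sgn(\omega,e)=e,\qquad \iota(\omega,e)=(\omega,-e).
\]
A homeomorphism $H:Y\to X$, written $H(\eta,t)=(h\eta,H_\eta(t))$, induces
\[
\hH:\hO_2\to\hO_1,\qquad \hH(\eta,e)=(h\eta,\,e\deg H_\eta),
\]
a homeomorphism commuting with $\iota$. In the same way $\taf$ and $\tbt$ induce $\haf$ on $\hO_1$ and $\hbt$ on $\hO_2$. We write $\delta F=F\circ\haf-F$ for functions on $\hO_1$ and $\delta G=G\circ\hbt-G$ for functions on $\hO_2$.

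A continuous integer-valued function $F$ on either cover has \emph{type} $i\in\{0,1\}$ if $F\circ\iota=(-1)^iF$. We call such functions \emph{homogeneous}. Twice any continuous integer-valued function is a sum of two homogeneous ones.

The group $K_i(C(X))\cong C(\Omega_1,\Z)$ is identified with the functions of type $i$ on $\hO_1$. At $(\omega,e)$, a projection takes as its value its rank over $\omega$. A unitary takes as its value $e$ times the winding number of its determinant on $\{\omega\}\times\T$. In both degrees, $f\mapsto f\circ H$ then induces $F\mapsto F\circ\hH$.

Let $[F]$ denote the image of a function of type $i$ in $K_i(A)$, or in $K_i(B)$ for functions on $\hO_2$. By the Pimsner--Voiculescu sequence \cite{PV}, the kernel of $(j_{\taf})_{*i}$ is the image of $\delta$ on $K_i(C(X))$, and likewise for $\tbt$. That is,
\begin{equation}\label{eq:PV}
[F]=0\iff F=\delta F'\text{ for some $F'$ of the same type as $F$}.
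\end{equation}

\subsection{Consequences of the finite coefficient \texorpdfstring{$K$}{K}-condition}

In this subsection we assume condition (2) of Theorem~\ref{thm:main}. Write $\chi_n(f)=f\circ H_n$ and $\chi'_n(g)=g\circ H'_n$. For each homogeneous $F$ on $\hO_1$ and $G$ on $\hO_2$, we have
\begin{equation}\label{eq:K}
k[F]=[F\circ\hH_n]\quad\text{and}\quad k^{-1}[G]=[G\circ\hH'_n]
\qquad\text{for all large }n.
\end{equation}
The first lemma uses only minimality, and it applies equally to $\tbt$.

\begin{lem}\label{lem:minimal}
Let $Z$ be a minimal set of $\haf$. Then either $\hO_1=Z$ or $\hO_1=Z\sqcup\iota Z$; in particular $Z$ is clopen. Moreover, the map $(z,t)\mapsto(\haf z,\varphi_{\pi z}(t))$ is minimal on $Z\times\T$.
\end{lem}

\begin{proof}
Let $W\subset Z\times\T$ be a minimal set of this map. It projects onto $X$, so $W\cup\iota W=\hO_1\times\T$, where $\iota$ acts on the first factor. The minimal sets $W$ and $\iota W$ are equal or disjoint. Hence $W$ is clopen, and so it is a union of circles. It projects onto $Z$, so $W=Z\times\T$.
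\end{proof}

\begin{lem}\label{lem:sheets}
There are minimal sets $Z_1$ of $\haf$ and $Z_2$ of $\hbt$ such that $\hH_n(Z_2)=Z_1$ for all large $n$.
\end{lem}

\begin{proof}
Suppose first that $\haf$ has a minimal set $Z_1\ne\hO_1$. Let $\mu$ be an invariant probability measure on $Z_1$, and let $\nu$ be a weak$^*$ cluster point of the measures $(\hH'_n)_*\mu$. If $F$ and $G$ have the same type and $[G]=k[F]$, then $[G\circ\hH'_n]=[F]$ for large $n$. By \eqref{eq:PV} and the invariance of $\mu$, this gives $\nu(G)=\mu(F)$.

Taking $F=0$, we see that $\nu$ annihilates $\delta G'$ for every homogeneous $G'$. Thus $\nu$ is $\hbt$-invariant. Taking $F=1_{Z_1}-1_{\iota Z_1}$, we get $\nu(F\circ\hH_n)=1$ for all large $n$, and therefore $\hH_n(\supp\nu)\subset Z_1$. Let $Z_2\subset\supp\nu$ be a minimal set. It meets every fiber of $\pi$, whereas $Z_1$ meets each fiber only once. Hence $\hH_n(Z_2)=Z_1$.

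In particular $\hbt$ is not minimal in this case. By symmetry, if $\haf$ is minimal then so is $\hbt$, and we take $Z_i=\hO_i$.
\end{proof}

\begin{lem}\label{lem:parity}
Suppose that $\haf$ and $\hbt$ are minimal. For all large $n$, any function $G$ of type $1$ with $\delta G=(\delta\sgn)\circ\hH_n$ takes only odd values.
\end{lem}

\begin{proof}
The function $Q=\frac12\delta\sgn$ is integer-valued and of type $1$. If $Q=\delta F$ with $F$ of type $1$, then $\sgn-2F$ is invariant, hence constant, hence zero by its type. This is impossible because its values are odd. So $[Q]\ne0$, and $[Q\circ\hH_n]=k[Q]\ne0$ for large $n$.

Since $\delta G=2Q\circ\hH_n$, the parity of $G$ is invariant and hence constant. If it were even, we would have $[Q\circ\hH_n]=[\delta(G/2)]=0$.
\end{proof}

\section{Open semigroups and a universal loop}\label{sec:loop}

\subsection{Open semigroups of circle homeomorphisms}

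\begin{prop}\label{prop:semigroup}
Let $S$ be an open subsemigroup of $\Homeo_+(\T)$ such that $Sx$ is dense for every $x\in\T$. Then $\id\in S$.
\end{prop}

\begin{proof}
For $x,y\in\T$, the nonempty open set $S^{-1}y$ meets $Sx$. Hence $S$ acts transitively. Let $f_1,f_2,\dots$ be dense in $S$. Choose $0<\epsilon<1/2$ so that $\mathcal Vf_1\cup f_1\mathcal V\subset S$, where
\[
\mathcal V=\{v\in\Homeo_+(\T):d(v,\id)\le\epsilon\}.
\]
Fix an open arc $I$ of length $\epsilon$ and put $K=\T\setminus I$. We shall move $K$ into $I$ and then perturb the resulting map to an involution.

By the Markov--Kakutani theorem, there is a probability measure $\nu$ on $\T$ with
\begin{equation}\label{eq:stationary}
\nu(J)=\sum_{i\ge1}2^{-i}\nu(f_iJ)\qquad\text{for all Borel sets }J.
\end{equation}
If $J$ is nonempty and open, the sets $f_iJ$ cover $\T$ by transitivity and density, so $\nu(J)>0$. By compactness, all open arcs of length $\epsilon$ have measure at least some $c>0$.

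The family of closed arcs $\mathcal J=\{ff_1K:f\in S\}$ is mapped into itself by $S$. Let $m$ be the infimum of $\nu$ on $\mathcal J$, and choose $J\in\mathcal J$ with $\nu(J)<m+c/2$. Then \eqref{eq:stationary} gives $\nu(f_1J)<m+c$. It follows that the arc $f_1J=[a,b]$ has length at most $\epsilon$. Otherwise a piecewise linear $v\in\mathcal V$ would map it onto $[a,b-\epsilon]$, and $vf_1J\in\mathcal J$ would have measure less than $m$.

Elements of $\mathcal V$ fixing $a$ can therefore shrink $f_1J$ as much as we like. Choose $g\in S$ with $g(a)\in I$, and then $v\in\mathcal V$ with $gvf_1J\subset I$. We have found $p\in Sf_1$ with $p(K)\subset I$.

The closed arcs $K$ and $p(K)$ are disjoint. Let $q\in\Homeo_+(\T)$ equal $p$ on $K$, equal $p^{-1}$ on $p(K)$, and exchange the two remaining arcs affinely. Then $q^2=\id$. The map $p^{-1}q$ is the identity outside $I$, so it lies in $\mathcal V$. Hence $q\in Sf_1\mathcal V\subset S$, and $\id=q^2\in S$.
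\end{proof}

\subsection{The graph of a partition}\label{subsec:graph}

Fix $0<\epsilon<1/2$ and a minimal set $Z_1$ of $\haf$. Let $\mathcal P$ be a clopen partition of $\Omega_1$ so fine that $Z_1$ is a union of sets $P\times\{e\}$ with $P\in\mathcal P$, and
\[
d(\omega,\omega')<\epsilon,\qquad d(\varphi_\omega,\varphi_{\omega'})<\epsilon
\qquad(\omega,\omega'\in P\in\mathcal P).
\]
The vertices of the graph $\Gamma$ are the sets $P\times\{e\}$ contained in $Z_1$. For vertices $U$ and $U'$, the set $E=U\cap\haf^{-1}(U')$ is an edge from $U$ to $U'$ whenever it is nonempty. The edges form a clopen partition of $Z_1$, and $\Gamma$ is strongly connected by minimality.

For an edge $E$ and a directed path $p=(E_0,\dots,E_{r-1})$, put
\[
O_E=\Bigl\{f\in\Homeo(\T):\max_{\omega\in\pi E}d(f,\varphi_\omega)<\epsilon\Bigr\},
\qquad O_p=O_{E_{r-1}}\cdots O_{E_0}.
\]
These sets are open, and $\varphi_\omega\in O_E$ for every $\omega\in\pi E$. Circle maps at distance less than $1/2$ have the same degree. Consequently
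\begin{equation}\label{eq:degree}
\deg f=\sgn(U)\sgn(U')\qquad\text{if $f\in O_p$ and $p$ runs from $U$ to $U'$}.
\end{equation}

\begin{prop}\label{prop:loop}
At each vertex $o$ of $\Gamma$ there is a closed path $\ell$ with $O_\ell=\Homeo_+(\T)$.
\end{prop}

\begin{proof}
Let $S$ be the union of the sets $O_p$ over all closed paths $p$ at $o$ of positive length. It is an open subsemigroup of $\Homeo_+(\T)$. Fix $z\in o$ and put $\omega=\pi z$. Whenever $n\ge1$ and $\haf^nz\in o$, the map $\varphi_{\alpha^{n-1}\omega}\cdots\varphi_\omega$ belongs to $S$. By Lemma~\ref{lem:minimal}, all orbits of $S$ are therefore dense. Proposition~\ref{prop:semigroup} gives a closed path $p$ with $\id\in O_p$. Choose $m\ge1$ so that $O_p$ contains every $v\in\Homeo_+(\T)$ with $d(v,\id)\le2/m$.

Every $f\in\Homeo_+(\T)$ has a lift $\tilde f$ with $|\tilde f(u)-u|\le2$ on $\R$. For $0\le j\le m$, let $f_j\in\Homeo_+(\T)$ have the lift $u\mapsto u+\frac jm(\tilde f(u)-u)$. Each of the $m$ maps $f_{j+1}f_j^{-1}$ lies in $O_p$, and their product is $f$. So we may take $\ell$ to be $p$ repeated $m$ times.
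\end{proof}

\section{The return-tower construction}\label{sec:towers}

\subsection{Approximate conjugacies with prescribed \texorpdfstring{$K$}{K}-theory}

The next proposition uses neither rigidity nor the order on $K_0$.

\begin{prop}\label{prop:conjugacy}
Assume condition \textup{(2)} of Theorem~\ref{thm:main}. Let $0<\epsilon<1/2$, and let $\mathcal F$ be a finite set of homogeneous functions on $\hO_1$. Then there is a homeomorphism $\gamma:Y\to X$ with
\[
d(\gamma\tbt\gamma^{-1},\taf)\le\epsilon,\qquad
[F\circ\hg]=k[F]\quad(F\in\mathcal F).
\]
\end{prop}

\begin{proof}
Take $Z_1$ and $Z_2$ from Lemma~\ref{lem:sheets}. Form $\Gamma$ as in Subsection~\ref{subsec:graph}, with $\mathcal P$ so fine that every $F\in\mathcal F$ is constant on each vertex. Fix a vertex $o$, a closed path $\ell$ at $o$ as in Proposition~\ref{prop:loop}, and a point $z_*=(\eta_*,e_*)\in Z_2$.

For $P\in\mathcal P$ and $i=0,1$, the function $F_P^i(\omega,e)=e^i1_P(\omega)$ has type $i$. Fix $H=H_n$, with base map $h$, where $n$ is so large that Lemmas~\ref{lem:sheets} and~\ref{lem:parity} apply and $k[F]=[F\circ\hH]$ for all $F\in\mathcal F$ and all $F=\delta F_P^i$. By \eqref{eq:PV}, there are functions $G_P^i$ of type $i$ with
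\[
(\delta F_P^i)\circ\hH=\delta G_P^i.
\]

\step{Step 1. Boundaries of itineraries.}
For $z\in Z_2$, let $E(z)$ be the edge containing $\hH(z)$. Define a rational combination of vertices by
\[
G(z)=\sum_{U=P\times\{e\}\subset Z_1}\tfrac12\bigl(G_P^0(z)+eG_P^1(z)\bigr)\,U .
\]
The coefficient of $U=P\times\{e\}$ in $\partial E(z)$ is $(\delta1_U)(\hH z)$, and $1_U=\frac12(F_P^0+eF_P^1)$. Hence
\begin{equation}\label{eq:boundary}
\partial E(z)=G(\hbt z)-G(z).
\end{equation}

We next define a chain $w$. If $Z_2\ne\hO_2$, put $w=0$. If $Z_2=\hO_2$, then $Z_1=\hO_1$, the flip $\iota$ acts on $\Gamma$, and
\[
G(\iota z_*)-G(z_*)=\iota c-c,\qquad\text{where }c=\sum_{P}G_P^1(z_*)\,(P\times\{1\}).
\]
Since $\sum_PF_P^1=\sgn$, Lemma~\ref{lem:parity} shows that the coefficients of $c$ have an odd sum $2m+1$. By (G1), there is a chain $w$ with $\partial w=(m+1)o+m\,\iota o-c$. Then
\begin{equation}\label{eq:w}
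G(\iota z_*)-G(z_*)+\partial(\iota w-w)=\iota o-o.
\end{equation}

\step{Step 2. An Euler path for each tower.}
Let $V$ be a clopen neighborhood of $\eta_*$ such that $V\times\{e_*\}$ lies in $Z_2$ and all $G_P^i$ are constant on it. For $\eta\in V$ with first return time $r$, and for $0\le j\le r$, write
\[
\eta_j=\beta^j\eta,\qquad
\psi_\eta^{(j)}=\psi_{\eta_{j-1}}\cdots\psi_{\eta_0},\qquad
z_j=\hbt^j(\eta,e_*)=(\eta_j,\,e_*\deg\psi_\eta^{(j)}).
\]
Split $V$ into tower bases on each of which $r$, $\deg\psi_\eta^{(r)}$ and the edges $E(z_j)$ are constant. Call a tower \emph{twisted} if $\deg\psi_\eta^{(r)}=-1$. In that case $z_r\in Z_2\cap\iota Z_2$, so twisted towers occur only when $Z_2=\hO_2$. To each tower assign the chain
\begin{equation}\label{eq:N}
N=\sum_{j<r}E(z_j)+
\begin{cases}
0&\text{if the tower is untwisted},\\
\iota w-w&\text{if it is twisted}.
\end{cases}
\end{equation}
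By \eqref{eq:boundary} and \eqref{eq:w}, we have $\partial N=0$ in the first case and $\partial N=\iota o-o$ in the second.

Since $\hbt$ is minimal on $Z_2=\hH^{-1}(Z_1)$, every edge occurs among the $E(z_j)$ with uniformly bounded gaps. The chains $\ell$ and $w$ do not depend on $V$. We may therefore take $V$ so small that, for each tower, every edge has a positive coefficient in $N-\ell$. Apply (G2) to $N-\ell$ and put $\ell$ in front of the resulting path. We obtain a path
\[
p=(E_0,\dots,E_{r-1}),\qquad \sum_{j<r}E_j=N,
\]
which starts at $o$ and begins with $\ell$. It ends at $o$ for an untwisted tower and at $\iota o$ for a twisted one. Its length is $r$ because the coefficients of $\iota w-w$ sum to zero.

\step{Step 3. The homeomorphism.}
Since $\pi\iota=\pi$, formula \eqref{eq:N} gives, for each tower, a permutation $\rho$ of $\{0,\dots,r-1\}$ with $\pi E_j=\pi E(z_{\rho(j)})$. Put
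\[
g(\eta_j)=h(\eta_{\rho(j)})\in\pi E_j\qquad(0\le j<r).
\]
This is $h$ composed with a permutation of tower levels, so $g:\Omega_2\to\Omega_1$ is a homeomorphism.

Fix one $R\in\Homeo(\T)$ of degree $e_*\sgn(o)$. Since $p$ begins with $\ell$, the set $O_p$ is a full coset of $\Homeo_+(\T)$. By \eqref{eq:degree}, it is the coset of degree $\deg\psi_\eta^{(r)}$. Hence we can write
\begin{equation}\label{eq:factor}
R\,\psi_\eta^{(r)}R^{-1}=\theta_{r-1}\cdots\theta_0,\qquad \theta_j=\theta_j(\eta)\in O_{E_j}.
\end{equation}
The factors can be chosen continuously in $\eta$. Indeed, near a given point we may keep $\theta_0,\dots,\theta_{r-2}$ fixed and solve for $\theta_{r-1}$, which stays in the open set $O_{E_{r-1}}$. These local choices can be patched along a finite clopen partition.

Define a homeomorphism $\gamma:Y\to X$ by
\[
\gamma(\eta_j,t)=(g\eta_j,\gamma_{\eta_j}(t)),\qquad
\gamma_{\eta_j}=\theta_{j-1}\cdots\theta_0\,R\,(\psi_\eta^{(j)})^{-1}
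\qquad(0\le j<r).
\]
Its fiber maps over $V$ all equal $R$. By \eqref{eq:factor}, the formula for $\gamma_{\eta_j}$ thus holds for $j=r$ as well. For $0\le j<r$ we obtain
\[
\gamma\tbt\gamma^{-1}(g\eta_j,t)=(g\eta_{j+1},\theta_j(t)),\qquad
\taf(g\eta_j,t)=(\alpha g\eta_j,\varphi_{g\eta_j}(t)).
\]
Both base coordinates lie in the projection of the terminal vertex of $E_j$. This includes $j=r-1$, because $g(V)\subset\pi(o)=\pi(\iota o)$. The circle coordinates are within $\epsilon$, because $\theta_j\in O_{E_j}$ and $g\eta_j\in\pi E_j$. Hence $d(\gamma\tbt\gamma^{-1},\taf)\le\epsilon$.

\step{Step 4. The action on $K$-theory.}
For $j<r$, the sign of $\hg(z_j)$ is $\sgn(o)\deg(\theta_{j-1}\cdots\theta_0)$, which equals $\sgn(E_j)$ by \eqref{eq:degree}. Therefore $\hg(z_j)\in E_j$.

Let $F\in\mathcal F$ have type $i$. It is constant on each edge, so it extends linearly to chains. The function $D=F\circ\hg-F\circ\hH$ has type $i$, and \eqref{eq:N} gives
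\begin{equation}\label{eq:sum}
F(w)+\sum_{j<r}D(z_j)=
\begin{cases}
F(w)&\text{on untwisted towers},\\
(-1)^iF(w)&\text{on twisted towers}.
\end{cases}
\end{equation}
Define a function $L$ of type $i$ on $\hO_2$ by
\[
L(z_j)=F(w)+\sum_{l<j}D(z_l),\qquad L(\iota z_j)=(-1)^iL(z_j)\qquad(0\le j<r).
\]
It equals $F(w)$ on $V\times\{e_*\}$ and $(-1)^iF(w)$ on $V\times\{-e_*\}$. By \eqref{eq:sum}, the formula for $L(z_j)$ also holds for $j=r$. Thus $D=\delta L$, and $[F\circ\hg]=[F\circ\hH]=k[F]$.
\end{proof}

\section{Rigidity and approximate unitary equivalence}\label{sec:rigid}

\subsection{Classification and uniqueness}

The algebras $A$ and $B$ are unital, separable, simple, nuclear and infinite dimensional, and they satisfy the UCT. We write $T(D)$ for the tracial state space of a $C^*$-algebra $D$, and $\underline K(D)$ for the sum of its $K$-groups with coefficients in $\Z$ and in all $\Z/m$. We need four published results.

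\begin{thm}\label{thm:cited}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Lin--Matui \cite[Corollary~3.11]{LM1})} If $\taf$ is minimal and classically rigid, then $K_0(A)$ has dense image in $\Aff(T(A))$.
\item[(b)] \textup{(Lin--Phillips \cite[Theorem~4.6]{LP})} Let $D$ be the crossed product of a minimal homeomorphism of an infinite compact metric space of finite covering dimension. If $K_0(D)$ has dense image in $\Aff(T(D))$, then $D$ has tracial rank zero.
\item[(c)] \textup{(Lin \cite[Theorem~5.2]{LinTR0})} For unital separable simple nuclear $C^*$-algebras of tracial rank zero that satisfy the UCT, every isomorphism of the invariants $(K_0,(K_0)_+,[1],K_1)$ is induced by a $*$-isomorphism.
\item[(d)] \textup{(Matui \cite[Theorem~4.7]{MatuiHom})} Let $D$ be unital, separable, simple, infinite dimensional and of tracial rank zero. Let $W$ be compact metrizable and let $a:C(W)\to D$ be a unital monomorphism. For each finite $\mathcal E\subset C(W)$ and $\epsilon>0$, there are finite sets $\mathcal L\subset\underline K(C(W))$ and $\mathcal G\subset C(W)$, and $\epsilon'>0$, with the following property. If a unital monomorphism $b:C(W)\to D$ satisfies $b_*=a_*$ on $\mathcal L$ and
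\[
|\tau(a(f))-\tau(b(f))|<\epsilon'\qquad(f\in\mathcal G,\ \tau\in T(D)),
\]
then some unitary $u\in D$ satisfies $\|ua(f)u^*-b(f)\|<\epsilon$ for all $f\in\mathcal E$.
\end{enumerate}
\end{thm}

\subsection{The coefficient embeddings}

\begin{prop}\label{prop:unitaries}
Let $\taf$ and $\tbt$ be classically rigid, and let $\Phi:A\to B$ be an isomorphism. Suppose that homeomorphisms $\gamma_n:Y\to X$ satisfy $\gamma_n\tbt\gamma_n^{-1}\to\taf$ uniformly, and that $[F\circ\hg_n]=\Phi_*[F]$ eventually for each homogeneous $F$. Then there are unitaries $u_n\in B$ with
\[
\|u_n\Phi(j_{\taf}(f))u_n^*-j_{\tbt}(f\circ\gamma_n)\|\to0\qquad(f\in C(X)).
\]
\end{prop}

\begin{proof}
Put $a=\Phi\circ j_{\taf}$ and $b_n(f)=j_{\tbt}(f\circ\gamma_n)$. The maps $a_*$ and $(b_n)_*$ eventually agree on each element of $K_i(C(X))$. Both groups $K_i(C(X))$ are torsion-free, so the natural maps $K_i(C(X))\to K_i(C(X);\Z/m)$ are onto. Hence $a_*$ and $(b_n)_*$ eventually agree on each finite subset of $\underline K(C(X))$.

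We claim that
\[
\sup_{\tau\in T(B)}|\tau(a(f))-\tau(b_n(f))|\to0\qquad(f\in C(X)).
\]
If not, there are traces $\tau_n$ such that, along a subsequence, $\tau_n\circ a$ and $\tau_n\circ b_n$ converge weak$^*$ to distinct probability measures on $X$. The measure $\tau_n\circ a$ is invariant under $\taf$, and $\tau_n\circ b_n$ is invariant under $\gamma_n\tbt\gamma_n^{-1}$. So both limits are $\taf$-invariant. For clopen $P\subset\Omega_1$, the projections $a(1_{P\times\T})$ and $b_n(1_{P\times\T})$ eventually have the same $K_0$-class, and hence the same traces. The two limits therefore have the same projection to $\Omega_1$, contrary to rigidity.

By Theorem~\ref{thm:cited}(a) and (b), $B$ has tracial rank zero. Let $f_1,f_2,\dots$ be dense in $C(X)$. By Theorem~\ref{thm:cited}(d), for each $m$ and all large $n$, some unitary conjugate of $a$ is within $1/m$ of $b_n$ on $f_1,\dots,f_m$. Letting $m$ tend to infinity slowly with $n$ gives the unitaries $u_n$.
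\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Definition~\ref{def:aKc}(b), all $\Phi_n$ induce the same ordered unital graded isomorphism $k$, and all $\Psi_n$ induce $k^{-1}$. Put $\chi_n(f)=f\circ\gamma_n$ and $\chi'_n(g)=g\circ\sigma_n$. The limits in Definition~\ref{def:aKc}(c) also hold for matrices, and close projections or close unitaries have the same $K$-class. So the equalities in (2) hold eventually on each element, and hence on each finitely generated subgroup.

Assume (2). There are only countably many homogeneous functions on $\hO_1$. Apply Proposition~\ref{prop:conjugacy} to an increasing sequence of finite sets that exhausts them, with $\epsilon\to0$. This gives homeomorphisms $\gamma_n$ such that $\gamma_n\tbt\gamma_n^{-1}\to\taf$ and $[F\circ\hg_n]=k[F]$ eventually for each homogeneous $F$. By Theorem~\ref{thm:cited}(a)--(c), some isomorphism $\Phi:A\to B$ induces $k$. Proposition~\ref{prop:unitaries} gives unitaries $u_n$ such that $\Phi_n=\Ad(u_n)\circ\Phi$ satisfies the first limit in Definition~\ref{def:aKc}(c).

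Condition (2) is symmetric in the two systems. The same argument with $k^{-1}$ and $\Phi^{-1}$ gives homeomorphisms $\sigma_n$ with $\sigma_n\taf\sigma_n^{-1}\to\tbt$, and isomorphisms $\Psi_n=\Ad(u'_n)\circ\Phi^{-1}$ satisfying the second limit. Inner automorphisms are trivial in $KL$, so $[\Phi_n]=[\Phi]$ and $[\Psi_n]=[\Phi]^{-1}$ for all $n$. This proves (1) and the last assertion.
\end{proof}

\end{document}
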